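\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{On the growth of closed Ramsey numbers of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological partition relations, closed Ramsey numbers, Catalan numbers}
\subjclass[2020]{03E02, 03E10, 05D10}

\begin{abstract}
We determine the growth rate of the closed Ramsey numbers of the ordinals below $\omega^\omega$. Our main result is that, for every fixed integer $k\geq 3$, the leading exponent of $R^{cl}(\omega^n,k)$ equals
\[4^{(k-2)n}\]
up to a factor polynomial in $n$. For $k=3$, the best previous lower bound had order $n^2/\log n$. We also show that the exponent grows exponentially in $k$ for each fixed $n\geq 6$, and that the lower bound extends to the ordinals $\omega^{\lambda\cdot n}$ for every nonzero countable $\lambda$.
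\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of Erd\H os and Rado asks how large an ordinal must be for each coloring of its pairs to have a homogeneous set of a prescribed order type. Baumgartner \cite{Bau86} studied the topological form of this question for countable spaces. Caicedo and Hilton \cite{CH17} proved that the resulting Ramsey numbers of a countable ordinal against a finite set are countable, and began to compute them. Their work has been continued in \cite{Mer19,Mer20,OW19,KS21,DGKST26}. Here we find how fast these numbers grow below $\omega^\omega$. We begin with the definitions.

Ordinals carry the order topology. A set of ordinals is a \textit{closed copy} of $\alpha$ if some bijection from it to $\alpha$ is both an order-isomorphism and a homeomorphism. For an integer $k$, the relation $\gamma\rightarrow_{cl}(\alpha,k)^2$ says that every red-blue coloring of $[\gamma]^2$ has a red homogeneous closed copy of $\alpha$ or a blue homogeneous set of size $k$. The least such $\gamma$ is $R^{cl}(\alpha,k)$. If the red set need only be homeomorphic to $\alpha$, we get $\rightarrow_{top}$ and $R^{top}(\alpha,k)$. If it need only have order type $\alpha$, we get the classical Ramsey number $R(\alpha,k)$. Let $E(\alpha,k)$ be the leading exponent in the Cantor normal form of $R^{cl}(\alpha,k)$, so that
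\[\omega^{E(\alpha,k)}\leq R^{cl}(\alpha,k)<\omega^{E(\alpha,k)+1}.\]

For $n\geq2$ and $k\geq 3$, the published results that bear on $E(\omega^n,k)$ are the following.
\begin{align*}
&R^{cl}(\omega^2,k)\leq\omega^\omega &&\text{\cite{CH17}}\\
&R^{cl}(\omega^n+1,k)\leq\omega^{\omega^{k-2}\cdot n}+1 &&\text{\cite{CH17}}\\
&R^{cl}(\omega^2,3)=\omega^6 &&\text{\cite{Mer20}}\\
&R^{cl}(\omega^n,3)\geq\omega^{5n-4} &&\text{\cite{Mer20}}\\
&R^{cl}(\omega^n,3)\geq\omega^{R(n,3)-1}+1 &&\text{\cite{DGKST26}}
\end{align*}
The last bound is due to Duman, G\"on\"ul, Kaya, Saxena and Tamer. Its exponent has order $n^2/\log n$ by \cite{Kim95}. We show that the true growth is exponential, and we identify the base for every $k$.

\begin{theorem}\label{main}
For all integers $n\geq 2$ and $k\geq 3$,
\[\left(\frac{4^n}{400\,k\,n^4}\right)^{k-2}\leq E(\omega^n,k)\leq 4^{(k-2)n}\,(kn)^{k^2}.\]
In particular, $\lim_{n\to\infty}E(\omega^n,k)^{1/n}=4^{k-2}$.
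\end{theorem}

The base $4$ is the growth rate of the Catalan numbers. These enter because Dyck paths describe certain ways in which the addresses of two points in a tree can interleave. Since the estimate is insensitive to replacing $n$ by $n+1$, it covers all ordinals between $\omega^2$ and $\omega^\omega$.

\begin{corollary}\label{allordinals}
For every $k\geq 3$ there is a constant $C$ such that
\[n^{-C}\,4^{(k-2)n}\leq E(\alpha,k)\leq n^{C}\,4^{(k-2)n}\]
whenever $n\geq 2$ and $\omega^n\leq\alpha<\omega^{n+1}$. The leading exponent of $R^{top}(\alpha,k)$ satisfies the same inequalities.
\end{corollary}

The classical numbers are far smaller. The theorem of Erd\H os and Milner \cite{EM72} gives
\[R(\omega^n,k)\leq\omega^{1+(n-1)\lceil\log_2k\rceil},\]
where the exponent is linear in $n$ and logarithmic in $k$. For closed copies, the exponent is exponential in $k$ as well as in $n$.

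\begin{theorem}\label{growthink}
For all integers $n\geq 6$ and $k\geq 3$,
\[\left\lfloor (n-4)^{(k-1)/6}\right\rfloor\leq E(\omega^n,k)\leq (n+1)(3\cdot 4^n)^{2k-4}.\]
\end{theorem}

This should be compared with the value $E(\omega+1,k)=k-1$ from \cite{CH17}. Our lower bound construction also applies to infinite exponents.

\begin{theorem}\label{transfinite}
Let $1\leq\lambda<\omega_1$, and let $n\geq2$, $k\geq 3$ and $M\geq 1$ be integers with $M\leq\big(4^n/(400\,k\,n^4)\big)^{k-2}$. Then
\[\omega^{\lambda\cdot M}\nrightarrow_{top}(\omega^{\lambda\cdot n},k)^2.\]
\end{theorem}

For $\lambda=\omega$ and $k=3$, the general lower bound \cite[Theorem 2]{DGKST26} applies only to exponents below $R(\omega\cdot n,3)$, which is at most $\omega\cdot n^2$ by \cite[Theorem 6.4]{CH17} and \cite{LM97}. We do not prove a matching upper bound for infinite $\lambda$, and we do not determine the polynomial factor in Theorem \ref{main}.

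In Section \ref{preliminaries}, we represent countable ordinals by trees of increasing sequences and reduce colorings of $\omega^N+1$ to finite sets of patterns.

In Section \ref{upper}, we show how to enlarge blue sets by grafting, and we deduce the upper bound in Theorem \ref{main}.

In Section \ref{lower}, we introduce steep patterns, whose triangles are all of one kind. A random choice of steep patterns then gives Theorem \ref{transfinite} and completes the proofs of Theorem \ref{main} and Corollary \ref{allordinals}.

In Section \ref{sectionk}, we prove Theorem \ref{growthink}.

\section{Preliminaries}\label{preliminaries}

The tools in this section are adaptations of known ones. Tree orderings of ordinals were brought into the topological partition calculus in \cite{CH17} and \cite{Pin15}. Classifying pairs of sequences by the way they interleave is the standard method of the classical theory, going back to Specker \cite{Spe57}; see \cite{HL10}. It also underlies the oscillation coloring of \cite{Bau86}. The resulting normal form for colorings is finer than the canonical colorings of \cite{Mer19}, in that it records the whole interleaving.

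\subsection{Countable ordinals as trees of increasing sequences}

A \textit{node} is a finite strictly increasing sequence $u=(u(1),\dots,u(|u|))$ of natural numbers. We write $u\wedge v$ for the longest common initial segment of $u$ and $v$. Put $u\prec v$ if $u$ properly extends $v$, or if $u(d)<v(d)$ at the first position $d$ where they differ.

For each nonzero countable ordinal $\gamma$, fix ordinals $\gamma[0]\leq\gamma[1]\leq\cdots$ below $\gamma$ with $\sup_i(\gamma[i]+1)=\gamma$. Given $1\leq\theta<\omega_1$, define a set $T_\theta$ of nodes and a rank function $\rho$ on it as follows. The empty node belongs to $T_\theta$ and has rank $\theta$. If $u\in T_\theta$ has rank $\gamma>0$, then $u\cat i\in T_\theta$ and $\rho(u\cat i)=\gamma[i]$ for every $i$ larger than all entries of $u$. Nodes of rank $0$ have no proper extensions in $T_\theta$. For finite $N$, the tree $T_N$ consists of all nodes of length at most $N$.

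If $\rho(u)>0$, the extensions of $u$ are ordered by $\prec$ as follows: first the extensions of the nodes $u\cat i$, in increasing order of $i$, and then $u$. By induction they have order type $\omega^{\rho(u)}+1$. We therefore identify $(T_\theta,\prec)$ with $\omega^\theta+1$, the empty node being $\omega^\theta$. Nodes of rank $0$ are isolated, and the topology is described by the following fact.

\begin{itemize}
\item[$(*)$] A sequence of nodes $v_i\neq u$ converges to $u$ if and only if $v_i$ extends $u$ for all large $i$ and $v_i(|u|+1)\to\infty$.
\end{itemize}

\subsection{Patterns}

Let $u\prec v$. The entries of $u$ and $v$ beyond $u\wedge v$ are called \textit{private}. The pair is \textit{tidy} if no private entry of $u$ is an entry of $v$. In this case, list all private entries in increasing order and cut the list into maximal \textit{blocks} of entries from the same node. The blocks belong alternately to $u$ and $v$, starting with $u$.

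Suppose that there are $r$ blocks. Let $z_0=u\wedge v$, and for $1\leq i\leq r$ let $z_i$ be the initial segment of $u$ or $v$ whose last entry is the last entry of the $i^{\text{th}}$ block. The \textit{pattern} of the pair is
\[e=(e_0,e_1,\dots,e_r)=(|z_0|,|z_1|,\dots,|z_r|).\]
For example, the nodes $(0,1,2,5,7)$ and $(0,3,4,6)$ have pattern $(1,3,3,4,4,5)$. If $u$ extends $v$, the pattern is $(|v|,|u|)$.

The patterns are exactly the sequences of natural numbers with $r\geq 1$, $e_0<e_1$ and $e_i<e_{i+2}$ for $0\leq i\leq r-2$. The last two entries are the lengths of the two nodes. Relabeling the entries of the nodes by an increasing map does not change the pattern. We say that a pattern is \textit{on} a set $D$ if all its entries lie in $D$.

\subsection{From colorings to sets of patterns}

A coloring of $[T_N]^2$ is \textit{governed} by a set $B$ of patterns if a tidy pair is blue exactly when its pattern belongs to $B$.

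\begin{lemma}\label{canonization}
Let $1\leq N<\omega$. For every red-blue coloring $\cc$ of $[T_N]^2$, there is a continuous order-embedding $F:T_N\to T_N$ such that the coloring $\{u,v\}\mapsto\cc(\{F(u),F(v)\})$ is governed by a set of patterns.
\end{lemma}

\begin{proof}
There are finitely many patterns on $\{0,\dots,N\}$. A tidy pair with pattern $e$ is determined by its set of entries, which can be any set of size $e_{r-1}+e_r-e_0$. Applying Ramsey's theorem once for each pattern, we find an infinite $H\subseteq\omega$ such that the color of a tidy pair with entries in $H$ depends only on its pattern. Let $F$ relabel entries by the increasing bijection $\omega\to H$. It is continuous by $(*)$.
\end{proof}

Since $T_N$ is compact, such an embedding maps closed copies to closed copies. So, in proving a positive relation for $\omega^N+1$, we may assume that the coloring is governed by some $B$.

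\begin{lemma}\label{redcopy}
Let $n\geq1$ and let $D\subseteq\{0,\dots,N\}$ have $n+1$ elements. Then $T_N$ contains a closed copy of $\omega^n+1$ whose pairs are all tidy and have patterns on $D$.
\end{lemma}

\begin{proof}
Let $D=\{d_0<\dots<d_n\}$. Enumerate $T_n$ in order type $\omega$, starting with the empty node and so that last entries never decrease. Along this enumeration, choose consecutive disjoint intervals $I_t$ of natural numbers, with $|I_\emptyset|=d_0$ and $|I_t|=d_{|t|}-d_{|t|-1}$ for $t\neq\emptyset$. Let $F(t)$ list the union of the sets $I_{t'}$ over the initial segments $t'$ of $t$. Then $|F(t)|=d_{|t|}$, and $F:T_n\to T_N$ is an order-embedding, continuous by $(*)$. Its image is thus a closed copy of $\omega^n+1$.

We have $F(t)\wedge F(t')=F(t\wedge t')$, and the private entries of $F(t)$ and $F(t')$ come from different intervals. Hence the pair is tidy and each block is a union of intervals. Its pattern is therefore on $D$.
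\end{proof}

\section{The upper bound}\label{upper}

Fix an integer $n\geq1$ and a set $B$ of patterns. Let $\Omega$ be a finite set of natural numbers. An \textit{$\Omega$-clique} is a nonempty finite set of nodes, with lengths in $\Omega$, whose pairs are all tidy and have patterns that are on $\Omega$ and belong to $B$. It is \textit{level} if all its nodes have the same length. Note that the nodes of an $\Omega$-clique share their first $\min\Omega$ entries.

A set $D$ is \textit{free} if no member of $B$ is on $D$. In view of Lemma \ref{redcopy}, our task is to find a free set of size $n+1$ when there are no large cliques.

\subsection{Grafting}

The last block of one node in a tidy pair can be replaced by a whole set of branches.

\begin{lemma}\label{graft}
Let $e=(e_0,\dots,e_r)$ be a pattern and let $i\in\{r-1,r\}$ with $i\geq 1$. Put $h=e_{i-2}$ if $i\geq2$, and $h=e_0$ if $i=1$. For $d>h$, let $e[d]$ be the pattern obtained by replacing $e_i$ with $d$.

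Let $K$ be a nonempty finite set of nodes of length greater than $h$ that share their first $h$ entries. Then, after an increasing relabeling of the entries of $K$, there is a node $w$ such that $\{u,w\}$ is tidy with pattern $e[|u|]$ for every $u\in K$.
\end{lemma}

\begin{proof}
Let $L$ be the number of entries occurring in $K$. Take a tidy pair $\{u_0,w\}$ with pattern $e$ whose entries are multiples of $L$, named so that the $i^{\text{th}}$ block belongs to $u_0$. This is the last block of $u_0$, and it begins with $m=u_0(h+1)$. The interval $[m,m+L)$ contains no entry of $w$.

Relabel the $h$ shared entries of $K$ as $u_0(1),\dots,u_0(h)$, and map the remaining entries increasingly into $[m,m+L)$. Each $u\in K$ now differs from $u_0$ only in the contents of the $i^{\text{th}}$ block.
\end{proof}

The largest entry of a pattern occurs only among its last two entries. By replacing each occurrence of it with a blank, we obtain a \textit{frame}, which is \textit{single} or \textit{double} according to the number of blanks. A frame is on a set if its remaining entries lie in that set. For a frame $\varphi$ on $\Omega$, let $\Gamma(\varphi)$ be the set of those $d\in\Omega$ that exceed all entries of $\varphi$ and give a member of $B$ when put in the blanks.

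A frame is determined by its set of even-indexed entries, its set of odd-indexed entries and, if it is single, the parity of the index of its blank. So a set of size at most $n$ carries at most $2\cdot4^n$ single frames and at most $4^n$ double frames.

\begin{lemma}\label{frames}
Let $\varphi$ be a frame on $\Omega$.
\begin{enumerate}
\item[(a)] If $\varphi$ is single and there is a $\Gamma(\varphi)$-clique of size $m$, then there is an $\Omega$-clique of size $m+1$.
\item[(b)] If $\varphi$ is double and there is a level $\Gamma(\varphi)$-clique of size $m$, then there is a level $\Omega$-clique of size $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{graft} to the given clique $K$. In (a), take for $e$ any pattern with frame $\varphi$, and let $i$ be the index of the blank. In (b), fill both blanks with the common length of the nodes of $K$, and let $i=r$. In both cases $h$ is an entry of $\varphi$, so $h<\min\Gamma(\varphi)$ and the lemma applies. The set $K\cup\{w\}$ is the required clique.
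\end{proof}

Double frames admit a second treatment, which will cost only a polynomial factor. If $e$ is a pattern with $e_{r-1}=e_r$, put $g(e)=\max\{e_0,\dots,e_{r-2}\}$, and call the interval $[e_0,g(e))$ the \textit{span} of $e$.

\begin{lemma}\label{piercing}
Suppose that there is no $\Omega$-clique of size $k$, and let $d\in\Omega$. Then some set $P_d\subseteq\Omega$ of size at most $k-2$ meets the span of every pattern $e\in B$ on $\Omega$ with $e_{r-1}=e_r=d$.
\end{lemma}

\begin{proof}
Suppose that $e^1,\dots,e^{k-1}$ are such patterns, not necessarily distinct, with $g(e^j)\leq e^{j+1}_0$ for $j<k-1$. Start with one node of length $d$, and apply Lemma \ref{graft} with $e^{k-1},e^{k-2},\dots,e^1$ in turn, always taking $i=r$. After using $e^{j+1}$, we have a level $\Omega$-clique whose nodes share their first $e^{j+1}_0$ entries. As $g(e^j)\leq e_0^{j+1}$, the next application is possible. We end with an $\Omega$-clique of size $k$, a contradiction.

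Hence every span is nonempty, since a pattern with empty span could be repeated, and no $k-1$ spans are pairwise disjoint. Now choose the largest left endpoint of a span, discard all spans containing it, and repeat. The spans whose endpoints are chosen are pairwise disjoint, so at most $k-2$ points are chosen.
\end{proof}

\subsection{A positive closed partition relation}

Define
\[M_2=n+1,\qquad M_k=2\cdot4^n\,\big(k(n+1)\big)^{k-1}M_{k-1}\quad(k\geq3).\]

\begin{proposition}\label{freeset}
Let $k\geq2$. If $|\Omega|\geq M_k$ and there is no $\Omega$-clique of size $k$, then $\Omega$ has a free subset of size $n+1$.
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=2$, then $\Omega$ itself is free. Let $k\geq 3$, and assume without loss of generality that $|\Omega|=M_k$.

For a single frame $\varphi$ on $\Omega$, Lemma \ref{frames}(a) shows that there is no $\Gamma(\varphi)$-clique of size $k-1$. If $|\Gamma(\varphi)|\geq M_{k-1}$, the induction hypothesis applied to $\Gamma(\varphi)$ finishes the proof. We may therefore assume that
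\[|\Gamma(\varphi)|<M_{k-1}\quad\text{for every single frame }\varphi\text{ on }\Omega.\]
Fix sets $P_d$ as in Lemma \ref{piercing}. Only the order of $\Omega$ matters from here on, so we number its elements $0,\dots,M_k-1$ and measure distances by this numbering.

We first choose a scale that the sets $P_d$ avoid. For $0\leq l\leq k-1$, put
\[L_l=2\cdot4^nM_{k-1}\big(k(n+1)\big)^l,\]
so that $L_{k-1}=M_k$. For $l\leq k-2$, call $d$ \textit{$l$-good} if no $p\in P_d$ satisfies $L_l\leq d-p<L_{l+1}$. There are $k-1$ values of $l$ and $|P_d|\leq k-2$, so each $d$ is $l$-good for some $l$. Fix $l$ such that at least $M_k/(k-1)$ points are $l$-good, and call these points good. Cut $\Omega$ into intervals of $L_{l+1}$ consecutive points. One of these intervals, say $W$, contains at least
\[\frac{L_{l+1}}{k-1}>(n+1)L_l\]
good points.

Let $d_0$ be the least good point of $W$. Given $d_0,\dots,d_{j-1}$ with $1\leq j\leq n$, let $d_j$ be the least good point of $W$ such that $d_j\geq d_{j-1}+L_l$ and $d_j\notin\Gamma(\varphi)$ for every single frame $\varphi$ on $\{d_0,\dots,d_{j-1}\}$. Such a point exists. Otherwise, by minimality of the earlier choices, each good point of $W$ would lie in an interval $[d_i,d_i+L_l)$ with $i<j$, or in one of these sets $\Gamma(\varphi)$. The number of good points in $W$ would then be at most
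\[nL_l+2\cdot4^nM_{k-1}\leq(n+1)L_l.\]

We claim that $D=\{d_0,\dots,d_n\}$ is free. Suppose that $e\in B$ is on $D$, and let $d_j$ be its largest entry. Then $j\geq1$, and the frame $\varphi$ of $e$ is on $\{d_0,\dots,d_{j-1}\}$. If $\varphi$ is single, then $d_j\in\Gamma(\varphi)$, contrary to the choice of $d_j$. If $\varphi$ is double, the span of $e$ lies in $[d_0,d_{j-1})$ and contains some $p\in P_{d_j}$. Then
\[L_l\leq d_j-d_{j-1}<d_j-p\leq d_j-d_0<L_{l+1},\]
although $d_j$ is good.
\end{proof}

\begin{theorem}\label{positive}
For $n\geq1$ and $k\geq3$, we have $\omega^{M_k-1}+1\rightarrow_{cl}(\omega^n+1,k)^2$.
\end{theorem}

\begin{proof}
Let $N=M_k-1$ and $\Omega=\{0,\dots,N\}$. Consider a coloring of $[T_N]^2$ with no blue homogeneous set of size $k$. By Lemma \ref{canonization}, we may assume that it is governed by a set $B$. Every $\Omega$-clique is a blue homogeneous subset of $T_N$, so Proposition \ref{freeset} gives a free set $D$ of size $n+1$. The closed copy of $\omega^n+1$ obtained from $D$ in Lemma \ref{redcopy} is red homogeneous.
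\end{proof}

Unwinding the recursion, and using $2k(n+1)\leq(kn)^2$ for $n\geq 2$, we get
\begin{equation}\label{estimate}
M_k\leq4^{(k-2)n}\big(2k(n+1)\big)^{k(k-1)/2}\leq 4^{(k-2)n}(kn)^{k^2}.
\end{equation}

\section{The lower bound}\label{lower}

Each step of the induction in Proposition \ref{freeset} loses a factor of about $4^n$, the number of frames. To show that this loss is unavoidable, we need about $4^n$ frames whose patterns form triangles only by grafting.

\subsection{Steep patterns}

A pattern is \textit{steep} if it has the form
\[(s,\ x_1,y_1,\ \dots,\ x_p,y_p,\ b,b,\ a)\]
where $p\geq0$, $s<b<a$, the sequences $(x_i)$ and $(y_i)$ are strictly increasing, and $s<y_i<x_i<b$ for all $i$. Thus the first node stays strictly ahead of the second until the second catches up and ends, after which the first one continues. The \textit{kernel} of this pattern is the sequence $\kappa$ obtained by deleting $a$. We call $s$ the \textit{bottom} and $b$ the \textit{top} of $\kappa$.

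Given $s<b$ and a set of $m$ integers strictly between them, the number of kernels with bottom $s$, top $b$ and all $x_i,y_i$ in that set is the Catalan number
\[C_m=\frac1{m+1}\binom{2m}{m}\geq\frac{4^m}{(m+1)(2m+1)}.\]
Indeed, identify the set with $\{1,\dots,m\}$. A lattice path from $(0,0)$ to $(m,m)$ that never rises above the diagonal is determined by the points where a north step is followed by an east step. The possible lists of such points are exactly the lists $(x_1-1,y_1),\dots,(x_p-1,y_p)$.

Let $B$ be a set of steep patterns. A \textit{$k$-comb} in $B$ consists of integers $b_1>\dots>b_k$ and kernels $\kappa_2,\dots,\kappa_k$ such that
\begin{itemize}
\item the top of $\kappa_j$ is $b_j$, and its bottom is at least $b_{j+1}$ if $j<k$;
\item $\kappa_j\cat b_i\in B$ whenever $1\leq i<j\leq k$.
\end{itemize}

\subsection{From steep patterns to colorings}

The goal of this subsection is the following transfer principle.

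\begin{proposition}\label{transfer}
Let $B$ be a set of steep patterns on $\{0,\dots,M-1\}$ with no $k$-comb. Suppose that every $n$-element subset of $\{0,\dots,M-1\}$ has a member of $B$ on it. Then $\omega^{\lambda\cdot M}\nrightarrow_{top}(\omega^{\lambda\cdot n},k)^2$ for every $1\leq\lambda<\omega_1$.
\end{proposition}

Fix $\lambda$, and identify $\omega^{\lambda\cdot M}$ with $T=T_{\lambda\cdot M}\setminus\{\emptyset\}$. For $u\in T$, write $\rho(u)=\lambda\cdot j+\eta$ with $j<M$ and $\eta<\lambda$, and define the \textit{depth} of $u$ to be $\delta(u)=M-1-j$. Depth never decreases when a node is extended. For $\lambda=1$, it is simply $|u|-1$.

Given a tidy pair with $u\wedge v\neq\emptyset$, let $z_0,\dots,z_r$ be the nodes used to define its pattern. We call $(\delta(z_0),\dots,\delta(z_r))$ the \textit{depth sequence} of the pair. Below, $X^{(\xi)}$ is the $\xi^{\text{th}}$ Cantor-Bendixson derivative of a subspace $X$.

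\begin{lemma}\label{unavoidable}
Let $X\subseteq T$ satisfy $X^{(\lambda\cdot(n-1))}\neq\emptyset$. Then there is an $n$-element set $D\subseteq\{0,\dots,M-1\}$ such that every pattern on $D$ is the depth sequence of a tidy pair from $X$.
\end{lemma}

\begin{proof}
Define by recursion on $|D|\geq1$ when a point $u\in X$ is \textit{$D$-branching}. We require $\delta(u)=\min D$ and, if $|D|\geq2$, that $u$ is a limit of $(D\setminus\{\min D\})$-branching points of $X$.

We claim that each $u\in X^{(\lambda\cdot i)}$ is $D$-branching for some $D$ of size $i+1$. This is clear for $i=0$. Suppose that it holds for $i$, put $Y=X^{(\lambda\cdot i)}$, and let $u\in Y^{(\lambda)}$. Write $\rho(u)=\lambda\cdot j+\eta$ with $\eta<\lambda$.

Assume that $u$ has an open neighborhood $V$ such that $\rho\geq\lambda\cdot j$ on $Y\cap V$. By $(*)$, the limit of a sequence of distinct nodes has larger rank than almost all of its terms. By induction on $\xi$, we get $\rho\geq\lambda\cdot j+\xi$ on $Y^{(\xi)}\cap V$. For $\xi=\lambda$, this contradicts $\eta<\lambda$.

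Hence $u$ is the limit of a sequence of points of $Y$ of depth greater than $\delta(u)$. Infinitely many of them are $D'$-branching for the same set $D'$ of size $i+1$. Then $u$ is $(\{\delta(u)\}\cup D')$-branching, and the claim follows.

Now take a $D$-branching point with $|D|=n$. Call a point \textit{useful} if it is $D'$-branching for a final segment $D'$ of $D$. By $(*)$, a useful point can be extended to a useful point of any larger depth in $D$, with all new entries above any prescribed bound. Given a pattern $e$ on $D$, choose a useful point $z_0$ of depth $e_0$. For $i=1,\dots,r$, choose a useful point $z_i$ of depth $e_i$, extending $z_0$ if $i\leq2$ and extending $z_{i-2}$ otherwise, whose new entries exceed all entries used so far. The pair $\{z_{r-1},z_r\}$ is tidy and has depth sequence $e$.
\end{proof}

The next lemma is the reason for considering steep patterns.

\begin{lemma}\label{triangle}
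Let $u,v,w\in T$ satisfy $\delta(u)>\delta(v)>\delta(w)=b$. Suppose that all three pairs are tidy and have steep patterns as their depth sequences. Then $\delta(u\wedge v)\geq b$, and the depth sequences of $\{u,w\}$ and $\{v,w\}$ have the same kernel.
\end{lemma}

\begin{proof}
In a pair with a steep depth sequence, the deeper node owns the first and the last block. Its next-to-last block ends at a node having the same depth as the other member of the pair, and is followed by the last block of that member. Applying this to $\{u,w\}$ and $\{v,w\}$, we see that
\begin{equation}\label{stop}
\parbox{0.85\linewidth}{for each of $u$ and $v$, the initial segment formed by the entries smaller than $\max w$ has depth exactly $b$.}
\end{equation}
Let $v^*$ be the shortest nonempty initial segment of $v$ of depth at least $b$, and let $m$ be its last entry. By \eqref{stop}, we have $m<\max w$.

Suppose that $u$ does not extend $v^*$. Then $m$ is a private entry of $v$ in the pair $\{u,v\}$. Write the depth sequence of this pair as
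\[(s,x_1,y_1,\dots,x_p,y_p,\delta(v),\delta(v),\delta(u)).\]
If $m$ lies in the $i^{\text{th}}$ block of $v$ with $i\leq p$, then $y_i\geq b$, and the preceding block of $u$ ends at depth $x_i>b$. If $m$ lies in the last block of $v$, the preceding block of $u$ ends at depth $\delta(v)>b$. In either case, $u$ has an initial segment of depth greater than $b$ with all entries smaller than $m$. As $m<\max w$, this contradicts \eqref{stop}. So $u$ extends $v^*$, and $\delta(u\wedge v)\geq b$.

Now let $(s',x'_1,y'_1,\dots,x'_q,y'_q,b,b)$ be the kernel for the pair $\{u,w\}$. The node $v^*$ is the shortest nonempty initial segment of $u$ of depth at least $b$, and $s',x'_1,\dots,x'_q$ are all less than $b$. So $m$ lies in the $(q+1)^{\text{st}}$ block of $u$, and the pair $\{v^*,w\}$ has depth sequence
\[(s',x'_1,y'_1,\dots,x'_q,y'_q,\delta(v^*),b).\]
Thus the kernel for $\{u,w\}$ is determined by $v^*$ and $w$. The same description gives the kernel for $\{v,w\}$.
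\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
Color a pair from $T$ blue if it is tidy, has a nonempty common initial segment, and has its depth sequence in $B$. Color all other pairs red.

A subspace homeomorphic to $\omega^{\lambda\cdot n}$ has a nonempty derivative of order $\lambda\cdot(n-1)$. By Lemma \ref{unavoidable} and the assumption on $B$, it contains a blue pair.

Suppose that $\{u_1,\dots,u_k\}$ is blue homogeneous. The depths $b_i=\delta(u_i)$ are distinct, so we may assume that $b_1>\dots>b_k$. For $j\geq2$, let $\kappa_j$ be the kernel for the pair $\{u_1,u_j\}$. By Lemma \ref{triangle}, it is also the kernel for $\{u_i,u_j\}$ whenever $i<j$. Hence $\kappa_j\cat b_i\in B$. If $j<k$, the same lemma applied to $u_1,u_j,u_{j+1}$ shows that the bottom $\delta(u_1\wedge u_j)$ of $\kappa_j$ is at least $b_{j+1}$. We have found a $k$-comb in $B$, a contradiction.
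\end{proof}

\subsection{A negative closed partition relation}

It remains to choose $B$. We exclude combs by a dimension argument, of a kind familiar from finite field constructions in Ramsey theory such as \cite{CF21}. We exclude free sets by Erd\H os's probabilistic method.

\begin{proposition}\label{random}
Let $n,k\geq3$, and let $q$ be a prime power such that
\[C_{n-3}\geq n(k-2)\,q\ln q.\]
Then there is a set $B$ satisfying the hypotheses of Proposition \ref{transfer} with $M=q^{k-2}$.
\end{proposition}

\begin{proof}
Fix a bijection $d\mapsto\mathbf{v}_d$ from $\{0,\dots,M-1\}$ to $\mathbb{F}_q^{k-2}$. For each kernel $\kappa$, choose a linear functional $f_\kappa$ on $\mathbb{F}_q^{k-2}$ uniformly and independently at random. If $\kappa$ has top $b$ and $b<a<M$, put
\[\kappa\cat a\in B\quad\text{if and only if}\quad f_\kappa(\mathbf{v}_a-\mathbf{v}_b)=1.\]

No outcome contains a $k$-comb. Indeed, given one, put $\mathbf{w}_j=\mathbf{v}_{b_j}-\mathbf{v}_{b_1}$ for $2\leq j\leq k$. Since $f_{\kappa_j}(\mathbf{v}_{b_i}-\mathbf{v}_{b_j})=1$ for all $i<j$, we have
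\[f_{\kappa_j}(\mathbf{w}_j)=-1\qquad\text{and}\qquad f_{\kappa_j}(\mathbf{w}_i)=0\quad\text{for }2\leq i<j.\]
So $\mathbf{w}_2,\dots,\mathbf{w}_k$ are linearly independent, which is impossible in dimension $k-2$.

Now let $D=\{d_0<\dots<d_{n-1}\}\subseteq\{0,\dots,M-1\}$. There are $C_{n-3}$ kernels $\kappa$ with entries in $D$, bottom $d_0$ and top $d_{n-2}$. The events $\kappa\cat d_{n-1}\in B$ are independent. Each has probability $1/q$, because $\mathbf{v}_{d_{n-1}}\neq\mathbf{v}_{d_{n-2}}$. The probability that no member of $B$ is on $D$ is therefore at most
\[(1-1/q)^{C_{n-3}}\leq e^{-C_{n-3}/q}\leq q^{-n(k-2)}=M^{-n}.\]
There are fewer than $M^n$ sets $D$, so some outcome has the required property.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{transfinite}]
Put $Q=4^n/(200\,k\,n^4)$. If $Q<2$, then Theorem \ref{transfinite} is vacuous and the lower bound in Theorem \ref{main} is trivial. Assume that $Q\geq2$, which implies $n\geq3$. Let $q$ be the largest power of $2$ with $q\leq Q$. Since $\ln q<3n/2$,
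\[n(k-2)\,q\ln q<\frac{3\cdot4^n}{400\,n^2}<\frac{4^n}{128\,n^2}\leq\frac{4^{n-3}}{(n-2)(2n-5)}\leq C_{n-3}.\]
Propositions \ref{transfer} and \ref{random} now give
\[\omega^{\lambda\cdot q^{k-2}}\nrightarrow_{top}(\omega^{\lambda\cdot n},k)^2\]
for every $1\leq\lambda<\omega_1$. As $q>Q/2$, Theorem \ref{transfinite} follows. Taking $\lambda=1$, we see that the leading exponents of both $R^{top}(\omega^n,k)$ and $R^{cl}(\omega^n,k)$ exceed $(Q/2)^{k-2}$. This is the lower bound in Theorem \ref{main}. The upper bound follows from Theorem \ref{positive} and \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allordinals}]
If $\omega^n\leq\alpha<\omega^{n+1}$, then
\[R^{top}(\omega^n,k)\leq R^{top}(\alpha,k)\leq R^{cl}(\alpha,k)\leq R^{cl}(\omega^{n+1},k).\]
Apply the lower bound just proved to the first term, and Theorem \ref{main} to the last.
\end{proof}

\section{Growth in the size of the blue set}\label{sectionk}

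The estimates of Theorem \ref{main} lose their force when $k$ is large compared with $n$. In this section we adapt both arguments to that range and prove Theorem \ref{growthink}.

\subsection{A second positive relation}

We return to the notation of Section \ref{upper}. This time we handle double frames by a second induction, in place of Lemma \ref{piercing}.

\begin{proposition}\label{freesettwo}
Let $k,j\geq2$. Suppose that there is no $\Omega$-clique of size $k$ and no level $\Omega$-clique of size $j$. If $|\Omega|\geq(n+1)(3\cdot4^n)^{k+j-4}$, then $\Omega$ has a free subset of size $n+1$.
\end{proposition}

\begin{proof}
We use induction on $k+j$. If $k=2$, then $\Omega$ is free. Let $k\geq3$, and put $t=(n+1)(3\cdot4^n)^{k+j-5}$.

Let $\varphi$ be a frame on $\Omega$. By Lemma \ref{frames}, there is no $\Gamma(\varphi)$-clique of size $k-1$ if $\varphi$ is single, and no level $\Gamma(\varphi)$-clique of size $j-1$ if $\varphi$ is double. For $j=2$, the latter means that $\Gamma(\varphi)$ is empty. So, if $|\Gamma(\varphi)|\geq t$, the induction hypothesis applies to $\Gamma(\varphi)$ and we are done.

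Assume that $|\Gamma(\varphi)|<t$ for all $\varphi$. Choose $d_0<d_1<\cdots$ in $\Omega$, each time taking the least element that exceeds the earlier ones and lies in no set $\Gamma(\varphi)$ with $\varphi$ on the earlier ones. If this stopped after at most $n$ choices, we would have
\[|\Omega|\leq n+3\cdot4^n(t-1)<3\cdot4^n\,t,\]
contrary to the hypothesis. The set $\{d_0,\dots,d_n\}$ is free.
\end{proof}

\subsection{A second negative relation}

The following random choice resembles the one used by Conlon, Fox and Sudakov \cite{CFS10} for off-diagonal Ramsey numbers of triple systems.

\begin{proposition}\label{randomtwo}
Let $n\geq6$, $k\geq3$ and $2\leq M\leq(n-4)^{(k-1)/6}$. Then there is a set $B$ satisfying the hypotheses of Proposition \ref{transfer}.
\end{proposition}

\begin{proof}
For $0\leq c<a<M$, choose $f(c,a)\in\{1,\dots,n-4\}$ uniformly and independently at random. Let $B$ consist of the steep patterns $(s,x,y,b,b,a)$ on $\{0,\dots,M-1\}$ with $f(x,a)=f(y,a)$.

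Given $d_0<\dots<d_{n-1}$, two of the $n-3$ values $f(d_i,d_{n-1})$ with $1\leq i\leq n-3$ coincide. Taking $s=d_0$, $b=d_{n-2}$ and $a=d_{n-1}$, we obtain a member of $B$ on this set.

A $k$-comb in $B$ yields integers
\[y_k<x_k<b_k<y_{k-1}<x_{k-1}<b_{k-1}<\dots<y_2<x_2<b_2<b_1<M\]
such that $f(x_j,b_i)=f(y_j,b_i)$ whenever $i<j$. There are at most $M^{3k-2}$ choices for these integers. For each choice, the $\binom k2$ equalities involve distinct arguments of $f$ and are therefore independent. So the probability that $B$ contains a $k$-comb is at most
\[M^{3k-2}(n-4)^{-k(k-1)/2}\leq M^{-2}<1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{growthink}]
For the upper bound, repeat the proof of Theorem \ref{positive}, using Proposition \ref{freesettwo} with $j=k$ in place of Proposition \ref{freeset}. For the lower bound, let $M=\lfloor(n-4)^{(k-1)/6}\rfloor$. The case $M=1$ is trivial. If $M\geq2$, Propositions \ref{transfer} and \ref{randomtwo} give $\omega^M\nrightarrow_{top}(\omega^n,k)^2$, and hence $E(\omega^n,k)\geq M$.
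\end{proof}

\end{document}
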